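\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Galois Structure]{The Galois Structure of Ambiguous Ideals in Cyclic Extensions of Degree $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each ideal in a totally ramified cyclic extension of $p$-adic fields of degree $p^n$ is a $\Z_p[C_{p^n}]$-lattice. For all $p$ and $n$, we decompose these lattices into explicit indecomposables whenever ramification is stable, $b_1\ge e_0/(p-1)$. The ramification numbers determine the decomposition, and for each group only finitely many indecomposables appear. This bound is the exact threshold: in every interval of values of $b_1/e_0$ below it, both conclusions fail for some $n$. With no hypothesis on ramification, we show that the structure is determined by a subextension whose degree is bounded in terms of $p$ and $e_0$ alone.
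\end{abstract}
\maketitle

\section{Introduction}

A Galois group acts on the ring of integers of its extension, and on every {\em ambiguous ideal}, meaning every fractional ideal that it leaves stable. Under wild ramification the resulting lattices are complicated, and one would like to know which features of the arithmetic they reflect. We study this for cyclic groups of prime power order. Two lines of work provide the background.

\noindent{\bf Galois Module Structure}.
By Noether's theorem \cite{Noe32}, the ring of integers is locally free over the group ring precisely when ramification is tame. At a wildly ramified prime one completes and asks for a decomposition into indecomposable $\Z_p[G]$-lattices. This has been given, in terms of ramification numbers, for $G=C_p$ \cite{RVM90}, $C_{p^2}$ \cite{Eld95} and $C_8$ \cite{Eld06}. For a general $C_{p^n}$, the ring of integers has been described when the first ramification number is large, by Elder and Madan \cite{EM94} and then by Elder \cite{Eld02}.

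\noindent{\bf Integral Representation Theory}.
The groups $C_p$ and $C_{p^2}$ have finitely many indecomposable lattices, and those of $C_8$ were classified by Yakovlev \cite{Jak75}. Every larger cyclic $p$-group is of wild type \cite{Die85}. For these groups there is no list of lattices to consult, and the modules have to be built from the arithmetic.

\noindent{\bf Topic}.
Byott and Elder \cite{BE05} ask which invariants of a $p$-extension determine the structure of its ideals. For cyclic extensions of arbitrary degree $p^n$, we divide this into three questions.
\begin{itemize}
\item {\em What is the structure when the ramification numbers suffice?}
\item {\em How far do they suffice?}
\item {\em What determines the structure when they do not?}
\end{itemize}

\subsection{Local Question, Answer}
Let $K_0$ be a finite extension of $\Q_p$, with absolute ramification index $e_0$, residue field $k$ and maximal unramified subfield $T$. Let $K_n/K_0$ be totally ramified and cyclic of degree $p^n$, with group $G=\langle\sigma\rangle$ and lower break numbers $b_1<\dots<b_n$. Write $K_j$ for the subfield of degree $p^j$ over $K_0$, and $\euO_j$, $\euP_j$, $v_j$ for its ring of integers, maximal ideal and normalized valuation. Every ideal $\euP_n^i$ is ambiguous. Put $\lambda=\sigma-1$, and let $\cR_j=\Z_p[\zeta_{p^j}]$, with $\sigma$ acting as $\zeta_{p^j}$.

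One always has $0<b_1\le pe_0/(p-1)$. The extension is {\em stably ramified} if $b_1\ge e_0/(p-1)$. In that case we attach to $(e_0,b_1,n,i)$ a forest $\mathcal F$ of binary trees, a $\Z_p[G]$-lattice $\cM_\Gamma$ for each tree $\Gamma$, and integers $r_j$. They are defined below.

\begin{thm}\label{A}
If $K_n/K_0$ is stably ramified and $i\in\Z$, then
\[
\euP_n^i\cong\euO_T\otimes_{\Z_p}\Bigl(\bigoplus_{\Gamma\in\mathcal F}\cM_\Gamma\oplus\bigoplus_{j=0}^n\cR_j^{\,e_0-r_j}\Bigr)
\quad\text{as $\euO_T[G]$-modules,}
\]
and each $\euO_T\otimes\cM_\Gamma$ is indecomposable. For a given $G$, only finitely many lattices $\cM_\Gamma$ occur as $K_0$, $K_n$ and $i$ vary.
\end{thm}

The lower bound on $b_1/e_0$ cannot be weakened.

\begin{thm}\label{B}
Let $\mathcal I$ be a nonempty open subinterval of $(0,1/(p-1))$. There are an integer $n$, a $p$-adic field $F$ of absolute ramification index $e_0$, and integers $b_1<\dots<b_n$ with $b_1/e_0\in\mathcal I$, for which the following holds. Every unramified extension $K_0$ of $F$ with $|k|=p^f$ has at least $(p^f-1)/(fp^n)$ totally ramified cyclic extensions of degree $p^n$ with these break numbers whose rings of integers are pairwise non-isomorphic over $\Z_p[G]$, however the Galois groups are identified. As $K_0$ varies, these rings have infinitely many non-isomorphic indecomposable summands.
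\end{thm}

Even so, a bounded part of the extension always determines the structure.

\begin{thm}\label{C}
Let $p^m\ge p^5e_0^2$ and $n\ge m$. Let $K_n$ and $K_n'$ be totally ramified cyclic extensions of $K_0$ of degree $p^n$ with $K_m=K_m'$. Identify their Galois groups by means of generators that agree on $K_m$. Then $\euP_n^i\cong(\euP_n')^i$ as $\euO_T[G]$-modules, for every $i$.
\end{thm}

\subsubsection{The forest}
Assume stable ramification. Put $b=b_1$ and $d=pe_0-(p-1)b$. Starting from $a_n=c_n=i$, define
\begin{equation}\label{ac}
a_{j-1}=\lceil a_j/p\rceil,\qquad c_{j-1}=\lceil (c_j-d)/p\rceil,\qquad
\Omega_j=\{\mu\in\Z: c_j\le\mu<a_j\}.
\end{equation}
For $j\ge1$, link $\mu$ to $\mu+b$ whenever both lie in $\Omega_j$ and $p\nmid\mu$. Make no links in $\Omega_0$. This divides $\Omega_j$ into increasing progressions, the {\em strings of level $j$}. Write $\ell(B)$ for the number of terms in a string $B$. The strings are the vertices of $\mathcal F$. Let $B$ have level $j\ge1$.
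\begin{itemize}
\item If the first term of $B$ is $p\nu+d$ with $\nu\in\Z$, then $B$ is the {\em head child} of the string of level $j-1$ that begins with $\nu$.
\item If the last term of $B$ is $p\nu$ with $\nu\in\Z$, then $B$ is the {\em tail child} of the string of level $j-1$ that ends with $\nu$.
\end{itemize}
All other strings, including those of level $0$, are {\em roots}. Lemma \ref{forest} shows that this makes sense and that $\ell(B)\le p-1$.

\subsubsection{The lattices $\cM_\Gamma$}
A {\em symbol of level $j$} is a basis vector for a new copy of $\Q_p\otimes\cR_j$. Working up from the root of $\Gamma$, assign to each string $B$ an element $x_B$ by Table 1, and put $y_B=\lambda^{\ell(B)-1}x_B$. In the table, $w_B$ is a symbol of the same level as $B$.

\begin{center}
{\bf Table 1.}\\[1mm]
\begin{tabular}{lll}
String $B$ & $x_B$ & Generator\\ \hline
root of level $0$ & $w_B$ & $p\,x_B$\\
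root of level $\ge1$ & $w_B$ & $\lambda y_B$\\
head child of $A$ & $w_B+x_A$ & $\lambda y_B$\\
tail child of $A$, $\ell(B)\ge2$ & $w_B$ & $y_B-y_A$\\
tail child of $A$, $\ell(B)=1$ & $y_A$ & none
\end{tabular}
\end{center}

Put $h(A)=1$ if the string $A$ has a head child, and $h(A)=0$ otherwise. Call $A$ {\em capped} unless one of the following holds:
\begin{enumerate}
\item[(i)] $h(A)=\ell(A)$;
\item[(ii)] $A$ has a head child of length $1$;
\item[(iii)] $h(A)=\ell(A)-1$ and $A$ has a tail child of length at least $2$.
\end{enumerate}
A capped string $A$ of level $j-1$ contributes a further symbol $w_A^*$ of level $j$ and a further generator
\[
g_A=w_A^*+\lambda^{h(A)}x_A .
\]
So each symbol comes with one generator, which is given the same level. The lattice $\cM_\Gamma$ is the $\Z_p[G]$-span of the generators belonging to $\Gamma$. Finally, $r_j$ is the number of symbols of level $j$ in the whole forest.

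\subsection{Discussion}
\mbox{}

\noindent{\bf Strong Ramification and Case $A$}.
The closest earlier result is that of \cite{Eld02}, which determines the ring of integers under {\em strong ramification}, $b_1>\frac12\cdot pe_0/(p-1)$. For $p=2$ the strong and stable ranges differ only at an endpoint, and Theorem \ref{A} is in essence found in \cite{Eld02} and \cite[\S3.4]{Eld06}. For odd $p$, the theorem covers the fraction $(p-1)/p$ of the range of $b_1$ rather than one half. If $e_0<p$, it covers every extension.

In \cite[\S1.2]{Eld06} an indecomposable lattice is called {\em nice} if its irreducible constituents are distinct. Only nice lattices occur in Case $A$ of that paper, and Elder asks what Case $A$ should be for odd $p$. Within the stable range we have the following answer.

\begin{cor}\label{nice}
Let $K_n/K_0$ be stably ramified, with $n\ge3$. All indecomposable summands of all its ideals are nice if and only if
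\[
b_1\ge\frac{p^{n-1}-1}{2p^{n-1}-1}\cdot\frac{pe_0}{p-1}.
\]
\end{cor}

As $n\to\infty$ this bound tends to that of strong ramification. For $p=2$ and $n=3$ it reads $b_1\ge 6e_0/7$, which is where the line $b_2=b_1+2e_0$ enters Case $A$.

\noindent{\bf Realizable Modules}.
Theorems \ref{A} and \ref{B} give a dichotomy. Fix $\beta>0$ and consider the extensions with $b_1\ge\beta e_0$. They realize finitely many indecomposables for each $n$ if and only if $\beta\ge1/(p-1)$. The same condition decides whether their ramification numbers determine their structure for each $n$. The invariant behind Theorem \ref{B} is an element of the residue field. A parameter of this kind occurs for $C_2\times C_2$ in \cite{BE02}. Theorem \ref{B} asserts failure only for suitable $n$ and suitable breaks, as it must in view of \cite{Eld95,Eld06}.

\noindent{\bf Towers}.
Theorem \ref{C} does not list the summands in the unstable range. It shows that no new arithmetic input is needed above a fixed layer. A field $K_0$ has only finitely many cyclic extensions of degree $p^m$. So the number of isomorphism classes of $\euP_n^i$, as $K_n$ varies over $K_0$, is bounded independently of $n$ and $i$. Moreover, two totally ramified $\Z_p$-extensions that share their $m$th layer have isomorphic ideals in every layer.

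\noindent{\bf Methods}.
Building a basis up the tower from preimages under the trace, and completing it with Nakayama's Lemma, is Elder's method \cite{Eld02,Eld06}. We normalize the traces as Tate does \cite{Tat67}. The new point is to follow only a short interval $\Omega_j$ of valuations at each level. The proof of Theorem \ref{C} also uses a lemma of Sen \cite{Sen69} and the finite-level form of the field of norms \cite[\S2.2]{Win83}, in the spirit of \cite{Kea06}.

\subsection{Organization of Paper}
\S2 collects facts about ramification, proves the technical lemmas, and treats partially ramified extensions. Theorem \ref{A} and Corollary \ref{nice} are proved in \S3, Theorem \ref{B} in \S4, and Theorem \ref{C} in \S5. Appendix A contains examples of the modules.

\section{Preliminary Results}
Throughout, $b=b_1$. Let $\psi_j=p^{j-n}\Tr_{K_n/K_j}$. This is an idempotent of $\Q_p[G]$ that projects $K_n$ onto $K_j$. When working in $K_j$ we abbreviate $\psi_{j-1}=\frac1p\Tr_{K_j/K_{j-1}}$ to $\psi$. Put $V_0=K_0$ and $V_j=K_j\cap\ker\psi_{j-1}$, so that $K_n=\bigoplus_jV_j$.

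The ring $R_j=\euO_T\otimes\cR_j$ is a discrete valuation ring, with prime element $\lambda$ when $j\ge1$. By the normal basis theorem, $V_j$ has dimension $e_0$ over its field of fractions. A bar denotes the image of an element or submodule of $K_j$ in $K_j/K_{j-1}\cong V_j$. The image of an ideal is free of rank $e_0$ over $R_j$.

\subsection{Ramification Numbers}
We recall some facts from \cite[Ch.~IV]{Ser79}. The breaks of $K_j/K_0$ are $b_1,\dots,b_j$, and the break of $K_j/K_{j-1}$ is $b_j$. The upper breaks $u_j$, given by $u_1=b_1$ and $b_{j+1}-b_j=p^j(u_{j+1}-u_j)$, are integers by the Hasse--Arf theorem. Put
\[
d_j=p^je_0-(p-1)b_j .
\]
Then $d_j\equiv b\bmod p$ and $d_j\ge0$, with equality if and only if $p\mid b$.

\begin{thm}[\cite{Fon71,Wym69}; see {\cite[Lem.~2.2]{Kea06}}]\label{breaks}
Let $j<n$. If $u_j\le e_0/(p-1)$, then $pu_j\le u_{j+1}\le pe_0/(p-1)$. If $u_j\ge e_0/(p-1)$, then $u_{j+1}=u_j+e_0$, that is, $d_{j+1}=d_j$.
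\end{thm}

In particular, under stable ramification every $d_j$ equals $d$.

\subsection{Technical Lemmas}

\begin{lem}\label{basic}
Let $j\ge1$ and $x\in K_j^\times$.
\begin{enumerate}
\item $v_j(\lambda x)\ge v_j(x)+b$, with equality if and only if $p\nmid v_j(x)$.
\item $\psi(\euP_j^\mu)=\euP_{j-1}^{\lceil(\mu-d_j)/p\rceil}$. If $v_j(x)=p\nu+d_j$, then $v_{j-1}(\psi x)=\nu$. Each element of $K_{j-1}$ of valuation $\nu$ is $\psi x$ for such an $x$.
\item Each integer $\mu\not\equiv d_j\bmod p$ is the valuation of an element of $V_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate from the definition of $b$. The formula in (2) is \cite[V \S3, Lem.~4]{Ser79}, and the rest of (2) follows by comparing $\mu=p\nu+d_j$ with $\mu+1$. In (3) we have $\psi(\euP_j^\mu)=\psi(\euP_j^{\mu+1})$. So an element of valuation $\mu$ can be moved into $V_j$ by adding one of higher valuation.
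\end{proof}

The next lemma divides elements of $K_{j-1}$ approximately by powers of $\lambda$. Put
\[
\kappa=\min\{(p-1)b,\ d_1\}.
\]

\begin{lem}\label{divide}
Suppose $p\nmid b$. Let $j\ge1$, $y\in K_{j-1}^\times$ and $1\le r\le p-1$. There is a $z\in K_j$ with
\[
v_j(z)=v_j(y)-rb,\qquad v_j(\lambda^rz-y)\ge v_j(y)+\kappa .
\]
If ramification is stable and $r\le p-2$, we may take $z\in V_j$.
\end{lem}
\begin{proof}
We first check that $\lambda^p$ raises $v_j$ by at least $pb+\kappa$. We have $\lambda^p\in(\sigma^p-1)+p\lambda\Z[\lambda]$. The second term raises $v_j$ by at least $pe_0+b=pb+d_1$. The first vanishes if $j=1$, and otherwise raises $v_j$ by at least $b_2$. By Theorem \ref{breaks}, $b_2-pb$ equals $d_1$ in the stable case and is at least $(p-1)^2b$ otherwise.

Consider the elements $\rho\in K_j$ with
\[
v_j(\rho)\ge v_j(y),\qquad v_j(\lambda\rho)\ge v_j(y)+b+\kappa .
\]
One of them is $y$, since $v_j(\lambda y)\ge v_j(y)+pb$. If such a $\rho$ has $v_j(\rho)<v_j(y)+\kappa$, then $p\mid v_j(\rho)$ by Lemma \ref{basic}(1). The same lemma gives a $z_1$ of valuation $v_j(\rho)-(p-1)b$ with $v_j(\rho-\lambda^{p-1}z_1)>v_j(\rho)$. By the first paragraph, $\rho-\lambda^{p-1}z_1$ again satisfies the two inequalities. Starting from $\rho=y$ and repeating finitely often, we obtain a solution $z'$ for $r=p-1$. For general $r$, take $z=\lambda^{p-1-r}z'$.

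Now assume stable ramification and $r\le p-2$. Write $v_j(y)=p\nu$. Then $v_j(z')=p(\nu-e_0)+d$, so
\[
v_{j-1}(\psi z)=v_{j-1}(\lambda^{p-1-r}\psi z')\ge\nu-e_0+(p-1-r)b .
\]
Hence $\psi z=\psi z''$ for some $z''$ with
\[
v_j(z'')\ge v_j(z')+p(p-1-r)b\ge v_j(z)+(p-1)b .
\]
Replace $z$ by $z-z''$.
\end{proof}

\begin{lem}[Sen \cite{Sen69}]\label{sen}
Let $l\le j$. If $x\in K_j$ and $0<v_j(x)<p^l$, then $v_j(\lambda x)\le v_j(x)+b_l$.
\end{lem}
\begin{proof}
Let $\pi$ be a prime element of $K_j$. For $0<\mu<p^j$ put $x_\mu=\prod_{r=0}^{\mu-1}\sigma^r\pi$. Then $v_j(x_\mu)=\mu$ and $v_j(\lambda x_\mu)=\mu+b_{1+\ord_p\mu}$. The latter numbers are distinct modulo $p^j$, because $b_{r+1}\equiv b_r\bmod p^r$. Write $x=\alpha_0+\sum\alpha_\mu x_\mu$ with coefficients in $K_0$. Then $v_j(\lambda x)=\min_\mu v_j(\alpha_\mu\lambda x_\mu)$, and $\alpha_\mu$ is a unit for $\mu=v_j(x)$.
\end{proof}

\subsection{Partially Ramified Extensions}
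Let $L/K_0$ be Galois with group $H$. Suppose that its inertia group $G$ is a cyclic $p$-group and that $L/L^G$ is stably ramified. Let $\cM$ be the lattice in parentheses in Theorem \ref{A}, formed for $L/L^G$. That theorem implies
\[
\euP_L^i\cong\euO_T[H]\otimes_{\Z_p[G]}\cM .
\]
Indeed, let $T'$ be the maximal unramified subfield of $L$. The group $H/G$ permutes the primitive idempotents of $\euO_{T'}\otimes_{\euO_T}\euO_{T'}$ simply transitively. So $\euO_{T'}\otimes_{\euO_T}\euP_L^i$ is induced from the $\euO_{T'}[G]$-module $\euP_L^i$, and the two sides become isomorphic over $\euO_{T'}$. Restrict scalars and apply the Krull--Schmidt theorem.

The $p$-adic completion of an ambiguous ideal in a number field is a sum of modules induced from local ideals. We therefore obtain its structure in any cyclic $p$-extension whose base field has all ramification indices above $p$ less than $p$.

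\section{Stably Ramified Extensions}

\subsection{Outline}
Assume $b\ge e_0/(p-1)$, so that $d\le(p-1)e_0$. Put
\[
I_j=\euP_n^i\cap K_j=\euP_j^{a_j},\qquad J_j=\psi_j\euP_n^i=\euP_j^{c_j},\qquad Q_j=J_j/I_j .
\]
The valuations that occur in $Q_j$ form the set $\Omega_j$. We check in \S3.2 that $\Omega_j$ is short. In \S3.3 we realize the symbols as elements of $K_n$, one level at a time, so that the strings become the Jordan blocks of $\lambda$ on $Q_j$. Indecomposability is proved in \S3.4.

\subsection{The Forest}
If $d=0$, there are no strings. Otherwise $d\equiv b\not\equiv0\bmod p$.

\begin{lem}\label{forest}
We have $|\Omega_j|\le\min\{d,e_0\}\le\kappa$, and every string has at most $p-1$ terms. For $j\ge1$:
\begin{enumerate}
\item If $p\nu+d\in\Omega_j$, then $p\nu+d$ begins a string of level $j$ and $\nu$ begins a string of level $j-1$.
\item If $p\nu\in\Omega_j$, then $p\nu$ ends a string of level $j$ and $\nu$ ends a string of level $j-1$.
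\item No string is both a head child and a tail child. A string of length $1$ has at most one child.
\end{enumerate}
\end{lem}
\begin{proof}
We have $|\Omega_n|=0$ and $|\Omega_{j-1}|\le\lceil(|\Omega_j|+d)/p\rceil$. The integer $\omega=\min\{d,e_0\}$ satisfies $\omega+d\le p\omega$, so $|\Omega_j|\le\omega$ by descending induction. Since $e_0\le(p-1)b$, we get $\omega\le\kappa$ and the bound on lengths.

In (1) and (2), the claims at level $j$ follow from the definition of a link, and $\nu\in\Omega_{j-1}$ by \eqref{ac}. If $\nu-b\in\Omega_{j-1}$ in (1), then $p\nu+d-pb\in\Omega_j$. If $\nu+b\in\Omega_{j-1}$ in (2), then $p\nu+pb\in\Omega_j$. Both are impossible, since $|\Omega_j|<pb$.

A string that begins in the class of $b$ modulo $p$ needs $p$ terms to reach the class of $0$. Finally, $p\nu$ and $p\nu+d$ cannot both lie in $\Omega_j$, since $|\Omega_j|\le d$.
\end{proof}

Thus $\mathcal F$ is a forest of binary trees. The lattice $\cM_\Gamma$ depends only on the shape of $\Gamma$ and on the levels, lengths and types of its strings. This gives the finiteness statement in Theorem \ref{A}.

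\subsection{The Galois Module Structure}
Put $I_{-1}=0$.

\begin{prop}\label{ind}
For $0\le j\le n$, one can assign to each symbol of level $j$ an element of $V_j$, and choose $e_0-r_j$ further {\em spare} elements of $V_j\cap I_j$, so that:
\begin{enumerate}
\item[(a)] for each string $B$ of level $j$, $v_j(x_B)$ is the first term of $B$, and $\lambda y_B\in I_j$;
\item[(b)] the generators of level $j$ lie in $I_j$, and together with the spare elements they give an $R_j$-basis of $I_j/I_{j-1}$.
\end{enumerate}
\end{prop}

By (a) and Lemma \ref{basic}(1), the valuations of $x_B,\lambda x_B,\dots,y_B$ are the terms of $B$. Also $pQ_j=0$, since $|\Omega_j|\le e_0$. So (a) implies
\begin{equation}\label{blocks}
Q_j=\bigoplus_BQ_B,\qquad Q_B=k[\lambda]\,x_B\cong k[\lambda]/(\lambda^{\ell(B)}),
\end{equation}
where $B$ runs over the strings of level $j$.

\begin{proof}
For $j=0$, choose any $w_B$ with the required valuations. The elements $pw_B$ have distinct valuations in $[a_0,a_0+e_0)$. Take one spare element for each remaining valuation in this interval. Now let $j\ge1$, and assume that the lower levels are complete.

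\noindent{\em Step 1: Realize the strings.}
If $B$ is a root, its first term is not congruent to $d$ modulo $p$, and Lemma \ref{basic}(3) provides $w_B$. If $B$ is the head child of $A$, Lemma \ref{basic}(2) provides an $x_B$ of the required valuation with $\psi x_B=x_A$. Put $w_B=x_B-x_A$. In both cases the last term $\mu$ of $B$ is prime to $p$. Hence $\mu+b\ge a_j$, and $\lambda y_B\in I_j$.

Let $B$ be the tail child of $A$. If $\ell(B)=1$, then $x_B=y_A$ has the required valuation. If $\ell(B)\ge2$, apply Lemma \ref{divide} with $y=y_A$ and $r=\ell(B)-1\le p-2$, and put $w_B=z$. Then
\[
v_j(y_B-y_A)\ge c_j+\kappa\ge a_j .
\]
In both cases $y_B\equiv y_A\bmod I_j$, so $\lambda y_B\in I_j$. This proves (a), and shows that the generators of Table 1 lie in $I_j$.

\noindent{\em Step 2: Realize the caps.}
Let $P=\psi(I_j)/I_{j-1}\subseteq Q_{j-1}$. A valuation $\nu\in\Omega_{j-1}$ fails to occur in $P$ exactly when $p\nu+d\in\Omega_j$. By Lemma \ref{forest}(1),
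\[
P=\bigoplus_A\lambda^{h(A)}Q_A ,
\]
where $A$ runs over the strings of level $j-1$. So $P/\lambda P$ has a basis consisting of the $\lambda^{h(A)}x_A$ with $h(A)<\ell(A)$. For capped $A$, choose $g_A\in I_j$ with $\psi g_A=\lambda^{h(A)}x_A$, and put $w_A^*=g_A-\lambda^{h(A)}x_A$.

Under $\psi$, the generator attached to a string $B$ goes to $0$, $\lambda^{\ell(B)}x_A$ or $-\lambda^{\ell(A)-1}x_A$, according as $B$ is a root, the head child of $A$ or the tail child of $A$. Compare this with conditions (i)--(iii). We find that in $P/\lambda P$:
\begin{quote}
$(*)$ each generator of level $j$ maps to $0$ or to $\pm$ a basis element; every basis element is reached; and the one belonging to a capped string $A$ is reached by $g_A$ alone.
\end{quote}

\noindent{\em Step 3: Complete the basis.}
By Lemma \ref{forest}(2), $J_j\cap K_{j-1}$ is spanned modulo $I_{j-1}$ by the $y_A$ for which $A$ has a tail child. Put $m(B)=\ell(B)-1$ for a tail child, and $m(B)=\ell(B)$ for the other strings of level $j$. Then \eqref{blocks} shows that $\bar J_j/\bar I_j$ is the direct sum of cyclic modules of lengths $m(B)$, generated by the $\bar x_B$.

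For $m(B)\ge1$, the generator attached to $B$ has image $\lambda^{m(B)}\bar x_B$ in $\bar I_j=I_j/I_{j-1}$. These images are linearly independent in $\bar I_j/\lambda\bar I_j$. Indeed, $\bar I_j$ is torsion-free, so a relation among them would give a relation among the $\lambda^{m(B)-1}\bar x_B$ in $\bar J_j/\bar I_j$. The map $\psi$ induces a surjection $\bar I_j\to P$, so by $(*)$ they stay independent when the $\bar g_A$ are adjoined.

Extend the $r_j$ generators of level $j$ to an $R_j$-basis of $\bar I_j$ by means of $e_0-r_j$ elements of $I_j$. By $(*)$ and Nakayama's Lemma, the generators of level $j$ generate $P$. So we can subtract from each new element an $\euO_T[G]$-combination of these generators and an element of $I_{j-1}$, after which $\psi$ kills it. The results are the spare elements.
\end{proof}

For $j\ge1$, each generator of level $j$ is congruent modulo $K_{j-1}$ to a power of $\lambda$ times its symbol. At level $0$ it is $p$ times its symbol. So the symbols and spare elements of level $j$ form a basis of $V_j$ over the field of fractions of $R_j$. By (b), $\euP_n^i=I_n$ is generated over $\euO_T[G]$ by all the generators and spare elements. Each generator involves only symbols of its own tree, and each spare element of level $j$ spans a copy of $R_j$. This gives the decomposition in Theorem \ref{A}.

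\subsection{Indecomposability}
Suppose that $\euO_T\otimes\cM_\Gamma$ decomposes. Let $j_0$ be the level of the root of $\Gamma$. The tree has exactly one symbol of level $j_0$ and none of lower level. So some nonzero summand has all its constituents at levels above $j_0$. Let $j>j_0$ be the lowest of these levels.

Let $\Pi$ be a $G$-equivariant projection of $\euP_n^i$ onto this summand, extended to $K_n$. It preserves $I_j$ and $J_j$, kills $K_{j-1}$, and maps $K_j$ onto a nonzero subspace of $V_j$. Apply the elementary divisor theorem to the $R_j$-lattices $\Pi I_j\subseteq\Pi J_j$. We obtain $z\in\Pi J_j$, an integer $m\ge0$ and an $R_j$-linear map $\varphi:\bar J_j\to R_j$, factoring through $\Pi$, with
\[
\psi z=0,\qquad \lambda^mz\in I_j,\qquad\varphi(\bar z)=1,\qquad\varphi(\bar I_j)=\lambda^mR_j .
\]

By Step 3, the images of the symbols and spare elements of level $j$ form a basis of $\bar J_j$. Hence
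\[
z=\sum_B\alpha_Bx_B+\sum_A\beta_Ag_A+y,\qquad y\in J_j\cap K_{j-1},
\]
with coefficients in the local ring $\euO_T[G]$. Here $B$ runs over the strings of $\Gamma$ of level $j$ with $m(B)\ge1$, and $A$ over its capped strings of level $j-1$. None of the $B$ is a root. Since $\varphi(\bar z)=1$, some $x_B$ or $g_A$ has both a unit coefficient and a unit value under $\varphi$. We rule out each possibility.

\noindent{\em It is $x_B$, where $B$ is the head child of $A$.}
The component of $\psi z$ in $Q_A/\lambda Q_A$ is $\alpha_Bx_A\neq0$. Indeed, $g_A$ does not contribute because $h(A)=1$. Nor does $y$, because $\ell(A)\ge2$ if $A$ also has a tail child. This contradicts $\psi z=0$.

\noindent{\em It is $x_B$, where $B$ is a tail child.}
Since $\lambda^{m(B)}\bar x_B\in\bar I_j$, we have $m\le m(B)$, and so $\lambda^{m(B)}z\in I_j$. But $m(B)\ge1$ and $\lambda y\in I_j$. So the component of $\lambda^{m(B)}z$ in $Q_B$ is $\alpha_By_B\ne0$, a contradiction.

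\noindent{\em It is $g_A$.}
Then $m=0$ and $z\in I_j$. In the basis of $\bar I_j$ given by Proposition \ref{ind}(b), the coefficient of $\bar g_A$ in $\bar z$ is a unit. By $(*)$, $\psi z$ is nonzero in $P/\lambda P$, a contradiction.

This completes the proof of Theorem \ref{A}.

\subsection{Nice Modules}
We prove Corollary \ref{nice}. Put $t=d/(p-1)$. The inequality in the corollary says that $b\ge t(1-p^{1-n})$. From \eqref{ac},
\[
a_j=\lceil i/p^{n-j}\rceil,\qquad c_j=\lceil(i+t)/p^{n-j}-t\rceil .
\]
If the inequality holds, then $|\Omega_j|\le b$ for $j\ge1$. All strings have length $1$, every tree is a path, and the definitions give each tree at most one symbol of each level.

Suppose that it fails. Choose $\nu$ prime to $p$ and let $i=p^{n-1}(\nu+t)-t$, which is an integer. Then $c_1=\nu$ and $a_1>\nu+b$, so $\nu$ begins a string $A$ with $\ell(A)\ge2$. Also $c_2=p\nu+d$ and $a_2\ge c_2+t(1-p^{2-n})>c_2$, so $A$ has a head child $B$.

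If $\ell(B)\ge2$, then either $A$ is capped or it has a tail child of length at least $2$. Either way the tree has two symbols of level $2$. If $\ell(B)=1$, then $b\ge t(1-p^{2-n})\ge d/p$. The last term $\nu'$ of $A$ then satisfies $p\nu'\ge p\nu+pb\ge c_2$, so $A$ also has a tail child. Every string gives rise to a symbol of the next level, through a child or a cap. So the tree has two symbols of level $3$. In both cases $\cM_\Gamma$ is not nice. \qed

\section{Below the Stable Range}
We now prove Theorem \ref{B}. We choose break numbers for which two different routes down the tower arrive at the same valuation. The ratio of the two results will be an invariant of the Galois module.

\subsection{The Extensions}
Shrinking $\mathcal I$, assume that $\theta=\sup\mathcal I<1/(p-1)$. Choose $s\ge2$ with $p^{-s}<1/(p-1)-\theta$, and put $n=2s+2$. For a positive multiple $\epsilon$ of $p-1$, define integers
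\[
t=(1+p+\dots+p^s)\epsilon,\qquad b=(t-p\epsilon)/(p-1).
\]
Take $\epsilon>1$ with $t\equiv-1\bmod p^n$. Take it so large that some multiple $e_0$ of $(p-1)p^{n-1}$ satisfies $b/e_0\in\mathcal I$. Let $F\supseteq\Q_p(\zeta_{p^n})$ have absolute ramification index $e_0$, and let $K_0/F$ be unramified. Put
\[
E=pe_0/(p-1),\qquad u=E-\epsilon .
\]
Both $b$ and $u$ are prime to $p$, and $b\equiv-t\bmod p$. Since $p^s\epsilon<(p-1)b<e_0$, we have $u>(1+\theta)e_0$. Hence $u>pb$ and $u>e_0/(p-1)$.

Consider extensions with $u_1=b$ and $u_2=u$. By Theorem \ref{breaks} they all have the same breaks, and
\begin{equation}\label{data}
d_j=(p-1)t=(p^{s+1}-1)\epsilon\quad(j\ge2),\qquad \kappa=(p-1)b>p\epsilon .
\end{equation}

Fix a prime element $\pi_0$ of $K_0$. Suppose that $\pi_j\in K_j$ are prime elements such that $\pi_{j-1}$ is the norm of $\pi_j$. Write $x\approx x'$ if $x/x'$ is a principal unit, and regard $k^\times$ as the group of Teichm\"uller representatives. Then $\pi_{j-1}\approx\pi_j^p$. Define $\eta,\beta_j,\gamma_j\in k^\times$ by
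\[
p\approx\eta\pi_0^{e_0},\qquad\lambda\pi_j\approx\beta_j\pi_j^{1+b},\qquad(\sigma^{p^{j-1}}-1)\pi_j\approx\gamma_j\pi_j^{1+b_j}.
\]
Then $\beta_1=\gamma_1$, and taking norms gives $\beta_{j-1}=\beta_j^p$. The trace from $K_j$ to $K_{j-1}$ is congruent to $(\sigma^{p^{j-1}}-1)^{p-1}$ modulo $p\Z[G]$, and $d_j>0$. So Wilson's theorem gives, for $\mu\equiv b\bmod p$,
\begin{equation}\label{lead}
\lambda^{p-1}\pi_j^\mu\approx-\beta_j^{p-1}\pi_j^{\mu+(p-1)b},\qquad
\Tr_{K_j/K_{j-1}}\pi_j^\mu\approx-\gamma_j^{p-1}\pi_j^{\mu+(p-1)b_j}.
\end{equation}
The elements $\beta_j^{p-1}$ and $\gamma_j^{p-1}$ do not depend on the choice of $\sigma$.

\begin{lem}\label{exist}
For each $\gamma\in k^\times$ there is a totally ramified cyclic $K_n/K_0$ with $u_1=b$ and $u_2=u$, and with prime elements as above, such that $\gamma_1^{p-1}=\gamma^{p-1}$ while $\gamma_2^{p-1},\dots,\gamma_n^{p-1}$ are independent of $\gamma$.
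\end{lem}
\begin{proof}
Write $U^\mu=1+\euP_0^\mu$, and identify $U^\mu/U^{\mu+1}$ with $k$ using $\pi_0^\mu$. The group $K_0^\times/K_0^{\times p}$ has a basis consisting of $\pi_0$, one element of $U^E$, and the elements $1+\omega\pi_0^\mu$ of {\em level} $\mu$, where $0<\mu<E$, $p\nmid\mu$, and $\omega$ runs over an $\F_p$-basis of $k$. For $\mu\le E$, the group $U^\mu$ is generated by the basis elements that it contains and the $p$th powers from $U^{\lceil\mu/p\rceil}$ \cite[I \S\S5--6]{FV02}. Since $\zeta_{p^n}\in K_0$, the same elements form a basis of $K_0^\times/K_0^{\times p^n}$ over $\Z/p^n$.

Let $\operatorname{tr}$ be the trace from $k$ to $\F_p$. Define $\chi:K_0^\times\to\Z/p^n$ on this basis as follows. At level $b$, take a lift of $\operatorname{tr}(\omega/\gamma^p)$. At level $u$, take $p$ times a lift of $\operatorname{tr}(\omega/\gamma^{p-1})$. Elsewhere take $0$. Then $\chi\bmod p$ vanishes on $U^{b+1}$. Since $u>pb$, $\chi\bmod p^2$ vanishes on $U^{u+1}$. So the class field $K_n$ of $\chi$ is totally ramified with $u_1=b$ and $u_2=u$. It has $\pi_0$ as a norm, which provides the $\pi_j$.

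Let $H_j\subset k$ be the kernel of $\chi\bmod p^j$ on $U^{u_j}/U^{u_j+1}$. It is a hyperplane $\{\xi:\operatorname{tr}(\xi/\rho_j)=0\}$, where $\rho_j$ is determined modulo $\F_p^\times$. By construction $\rho_1=\gamma^p$ and $\rho_2=\gamma^{p-1}$. For $j\ge2$, the $p$th power map gives $\rho_{j+1}=\eta\rho_j$.

On the other hand, by \cite[V \S3]{Ser79} and \eqref{lead}, the norm from $K_j$ to $K_0$ sends $1+\xi\pi_j^{b_j}$ to the class
\[
\pm(\gamma_1\cdots\gamma_{j-1})^{p-1}(\xi^p-\gamma_j^{p-1}\xi)\in U^{u_j}/U^{u_j+1}.
\]
These classes form a hyperplane, which must be $H_j$. So $\rho_j=(\gamma_1\cdots\gamma_{j-1})^{p-1}\gamma_j^p$. Modulo $\F_p^\times$ we conclude that $\gamma_1=\gamma$, that $\gamma_2=1$, and that $\gamma_{j+1}^p=\eta\gamma_j$ for $j\ge2$.
\end{proof}

\subsection{An Invariant}
Let $M$ be an $\euO_T[G]$-lattice. Call $(x,y)$ an {\em admissible pair} if
\[
x\in\psi_{s+2}M,\qquad y\in\psi_{s+1}(\Q_p\otimes M),\qquad\lambda^{p-1}x-y\in M .
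\]
For $\alpha\in k$, define the $\euO_T$-module
\[
X_\alpha(M)=\{\psi_sy-\alpha\lambda^{p-1}\psi_1x:(x,y)\text{ admissible}\}.
\]
Its formation respects isomorphisms, direct sums and unramified extension of scalars.

Take $M=\euO_n$. By \eqref{data} and Lemma \ref{basic}(2),
\[
\psi_j\euP_l^{\xi-t}=\euP_j^{\lceil\xi/p^{l-j}\rceil-t}\qquad(1\le j\le l).
\]
So $\psi_{s+2}\euO_n=\euP_{s+2}^{\xi_0-t}$, where $\xi_0=(t+1)/p^s$. Our choices ensure that $p^{s+2}\mid\xi_0$ and $0<\xi_0<p\epsilon$.

Let $x\in K_{s+2}$ have valuation $\xi-t$, and put $\mu(\xi)=\xi/p^2-p^s\epsilon$. Lemma \ref{basic} gives the following three statements.
\begin{enumerate}
\item $v_{s+2}(\lambda^{p-1}x)\ge\xi-p\epsilon$, with equality when $p\mid\xi$.
\item If $y\in K_{s+1}$ and $v_{s+1}(y)\ge\xi/p-\epsilon$, then $v_s(\psi_sy)\ge\mu(\xi)$. Equality holds if $p^2\mid\xi$ and $v_{s+1}(y)=\xi/p-\epsilon$.
\item $v_s(\lambda^{p-1}\psi_1x)\ge\mu(\xi)$, with equality exactly when $p^{s+2}\mid\xi$.
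\end{enumerate}
For (3), note that $v_1(\psi_1x)\ge\xi/p^{s+1}-t$, and that $\lambda^{p-1}$ raises a valuation by exactly $(p-1)b$ if and only if that valuation is congruent to $b$ modulo $p$.

Suppose that $p^{s+2}\mid\xi$, and that $y\in K_{s+1}$ satisfies $y\approx\lambda^{p-1}x$. Following leading coefficients by means of \eqref{lead}, we find $\lambda^{p-1}\psi_1x\approx\vartheta\,\psi_sy$, where
\begin{equation}\label{hol}
\vartheta=\Bigl(\frac{\beta_1}{\beta_{s+2}}\Bigr)^{p-1}\prod_{\substack{2\le j\le s+2\\ j\ne s+1}}\bigl(-\gamma_j^{p-1}/\eta\bigr)\in k^\times .
\end{equation}

\begin{lem}\label{spec}
$X_\alpha(\euO_n)\ne X_0(\euO_n)$ if and only if $\alpha\vartheta=1$.
\end{lem}
\begin{proof}
Put $\mu_0=\mu(\xi_0)$. Let $(x,y)$ be admissible, with $v_{s+2}(x)=\xi-t$ and $\xi\ge\xi_0$ (allowing $\xi=\infty$). By (1), $v_{s+1}(y)\ge\min\{\xi/p-\epsilon,0\}$. If $\xi>\xi_0$, then both $\psi_sy$ and $\lambda^{p-1}\psi_1x$ lie in $\euP_s^{\mu_0+1}$. If $\xi=\xi_0$, then $\lambda^{p-1}x$ has negative valuation, so $y\approx\lambda^{p-1}x$. Both terms then have valuation $\mu_0$, and their ratio is $\vartheta$ to leading order. Hence $X_\alpha\subseteq\euP_s^{\mu_0}$ for all $\alpha$, and $X_\alpha\subseteq\euP_s^{\mu_0+1}$ if $\alpha\vartheta=1$.

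Now suppose $\alpha\vartheta\ne1$. Any integer $\mu\ge\mu_0$ is $\mu(\xi)$ for some $\xi\ge\xi_0$ divisible by $p^2$. Choose $y\in K_{s+1}$ of valuation $\xi/p-\epsilon$, so that $v_s(\psi_sy)=\mu$. If $y$ is integral, take $x=0$. Otherwise Lemma \ref{divide} gives an $x\in K_{s+2}$ of valuation $\xi-t$ with
\[
v_{s+2}(\lambda^{p-1}x-y)\ge\xi-p\epsilon+\kappa>0 .
\]
In both cases $(x,y)$ is admissible. By (3) and \eqref{hol}, the corresponding element of $X_\alpha$ is $\approx\psi_sy$ or $\approx(1-\alpha\vartheta)\psi_sy$. So $X_\alpha$ contains an element of every valuation $\mu\ge\mu_0$, and $X_\alpha=\euP_s^{\mu_0}$. This applies in particular to $\alpha=0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
For a $\Z_p[G]$-lattice $M$, let $\Sp(M)$ be the set of $\alpha\in\overline{\F}_p$ for which $X_\alpha\ne X_0$, after scalars are extended to an unramified ring whose residue field contains $\alpha$. This set depends only on the isomorphism class of $M$, and
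\[
\Sp(M\oplus M')=\Sp(M)\cup\Sp(M').
\]
If $T'\supseteq T$ is unramified, then $\euO_{T'}\otimes_{\Z_p}\euO_n$ is the direct sum of the $f$ Frobenius twists of the ring of integers of $T'K_n$. By Lemma \ref{spec}, $\Sp(\euO_n)$ is therefore the Frobenius orbit of $\vartheta^{-1}$. It does not depend on the choice of $\sigma$.

For the extensions of Lemma \ref{exist}, the product in \eqref{hol} is independent of $\gamma$. The remaining factor is the $p^{s+1}$th root of $\gamma^{(p-1)(p^{s+1}-1)}$. So $\vartheta$ takes at least $(p^f-1)/p^{s+2}$ values, and these lie in at least $(p^f-1)/(fp^n)$ Frobenius orbits. This proves the first assertion.

Each $\Sp(\euO_n)$ is finite, but their union is infinite as $f$ grows. So the rings $\euO_n$ cannot all be built from finitely many indecomposables. \qed

\section{Arbitrary Ramification}
We prove Theorem \ref{C}. Primes denote objects attached to $K_n'$. The two towers have the same $b_1$, so by Theorem \ref{A} we may assume that ramification is unstable.

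Let $r$ be the least index with $u_r\ge e_0/(p-1)$. By Theorem \ref{breaks}, $p^{r-2}\le u_{r-1}<e_0$, so $r<m$. Hence the towers have the same breaks, and $d_j$ has a constant value for $j\ge r$. In this section we call that value $d$. We have $0<d<p^re_0<p^2e_0^2$. Put $l=m-2$ and $D=2p^le_0$. Then
\begin{equation}\label{const}
2d\le p^l,\qquad p^l+b_l\le D,\qquad pD\le p^me_0\le b_j\quad(j>m).
\end{equation}

\subsection{Comparing the Towers}
Let $j>m$. The norm of $x\in K_j$ to $K_{j-1}$ is congruent to $x^p$ modulo $x^p\euP_j^{b_j}$. By \eqref{const}, the norm induces additive maps
\[
\euP_j^\mu/\euP_j^{\mu+D}\to\euP_{j-1}^\mu/\euP_{j-1}^{\mu+D}.
\]
They preserve valuations, and so they are bijective. Descending one tower to $K_m$ and climbing the other, we obtain bijections
\[
\phi:\euP_j^\mu/\euP_j^{\mu+D}\to(\euP_j')^\mu/(\euP_j')^{\mu+D}\qquad(j\ge m,\ \mu\in\Z).
\]
These maps are additive and $G$-equivariant, preserve valuations, and respect products. The norm is the $p$th power on $K_{j-1}$, so they are also compatible with the inclusions $K_{j-1}\subset K_j$ and $K'_{j-1}\subset K'_j$. In particular they are $\euO_T$-linear. We write $\phi(x)$ for any representative of the image of $x$.

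\begin{lem}\label{compat}
If $j>m$ and $x\in\euP_j^\mu$, then $\psi'\phi(x)\equiv\phi(\psi x)\bmod(\euP_{j-1}')^{\lceil(\mu+d)/p\rceil}$.
\end{lem}
\begin{proof}
By Lemma \ref{basic}(2), the ideal $\mathfrak A=\euP_j^{d+1-p}$ is dual to $\euO_j$ under the pairing $\psi(xx')$. So each $\euO_{j-1}$-linear map
\[
\mathfrak A/\euP_j^D\mathfrak A\to\euO_{j-1}/\euP_{j-1}^{D/p}
\]
has the form $x\mapsto\psi(gx)$ for a unique $g\in\euO_j/\euP_j^D$. Apply this to $\phi^{-1}\psi'\phi$. Since that map is equivariant, $\lambda g\in\euP_j^D$. Lemma \ref{sen} and \eqref{const} then give $g\equiv g_0\bmod\euP_j^{p^l}$, where $g_0$ is the Teichm\"uller representative of the residue of $g$.

Scale by powers of a prime element of $K_{j-1}$. For every $\mu$ and every $x\in\euP_j^\mu$, we get
\[
\psi'\phi(x)\equiv g_0\,\phi(\psi x)\bmod(\euP_{j-1}')^{\lceil(\mu+p^l-d)/p\rceil}.
\]
Take $x=1$ and $\mu=0$. As $p^l>d$, this gives $g_0=1$. The lemma follows because $p^l\ge2d$.
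\end{proof}

\subsection{Lifting the Comparison}
For $m\le j\le n$, define $a_j$ and $c_j$ by \eqref{ac}, with the present value of $d$. Put $I_j=\euP_j^{a_j}$ and $J_j=\euP_j^{c_j}$. As in Lemma \ref{forest}, $0\le a_j-c_j\le d$. We construct $T[G]$-isomorphisms $f_j:K_j\to K_j'$ such that
\begin{equation}\label{lift}
f_j(J_j)=J_j',\qquad f_j(x)\equiv\phi(x)\bmod I_j'\quad(x\in J_j).
\end{equation}
Since $J_n=\euP_n^i$, the map $f_n$ proves Theorem \ref{C}.

Let $f_m$ be the identity. Suppose that $j>m$ and that $f_{j-1}$ has been constructed. The map $\phi$ induces an isomorphism from
\[
J_j\big/\bigl((J_j\cap K_{j-1})+\euP_j^{c_j+D}\bigr)
\]
onto its primed counterpart. These two modules are quotients of $\bar J_j$ and $\bar J_j'$, which are free of the same rank over the local ring $R_j$. So the isomorphism lifts to an isomorphism $\bar f:\bar J_j\to\bar J_j'$. Identify $K_j$ with $K_{j-1}\oplus(K_j/K_{j-1})$ by $x\mapsto(\psi x,\bar x)$, do the same for $K_j'$, and put $f_j=f_{j-1}\oplus\bar f$.

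Let $x\in J_j$ and $\delta=f_j(x)-\phi(x)$. By the choice of $\bar f$, we have $\delta=y+z$ with $y\in K_{j-1}'$ and $z\in(\euP_j')^{c_j+D}$. Since $c_j+D\ge a_j+d$, it follows that $z\in I_j'$ and $\psi'z\in I_{j-1}'$. Next, $c_j+d\ge a_j$. So \eqref{lift} for $j-1$ and Lemma \ref{compat} give
\[
\psi'\delta=f_{j-1}(\psi x)-\psi'\phi(x)\in I_{j-1}' .
\]
Hence $y=\psi'\delta-\psi'z\in I_{j-1}'$, and $\delta\in I_j'$. This proves the congruence in \eqref{lift} and the inclusion $f_j(J_j)\subseteq J_j'$.

It remains to prove equality. By \eqref{lift}, $f_{j-1}$ maps each ideal between $I_{j-1}$ and $J_{j-1}$ onto the corresponding primed ideal. In particular, it maps $J_j\cap K_{j-1}$ onto $J_j'\cap K_{j-1}'$. Since $\bar f$ is also onto, $f_j(J_j)=J_j'$. \qed

\appendix
\section{The Modules}
We illustrate the construction of \S1.1.

\noindent{\em Degree $p$}.
Each $\nu\in\Omega_0$ is a capped root. Its generators $pw$ and $w^*+w$ span a copy of $\Z_p[C_p]$. The remaining summands are copies of $\cR_0$ and $\cR_1$.

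\noindent{\em The prime $2$}.
All strings have length $1$, and all roots have level $0$. A tree is a path, described by a word of length less than $n$ in the letters $\mathsf h$ (head) and $\mathsf t$ (tail). For $n=3$ there are seven words:
\[
\emptyset,\quad\mathsf t,\quad\mathsf h,\quad\mathsf{tt},\quad\mathsf{th},\quad\mathsf{ht},\quad\mathsf{hh}.
\]
The first gives $\Z_2[C_2]$. The others give the modules $\mathcal H$, $\mathcal L$, $\mathcal H_2$, $\mathcal I_2$, $\mathcal L_3$, $\mathcal M_1$, as read from the bases of Case $A$ in \cite[App.~B]{Eld06}.

\noindent{\em Degree $27$}.
Take $p=3$, $n=3$, $e_0=4$, $b_1=2$ and $i=41$. Then $d=8$, and
\[
\Omega_0=\{-2,-1,0,1\},\qquad\Omega_1=\{1,2,3,4\},\qquad\Omega_2=\{11,12,13\}.
\]
The forest consists of the isolated roots $\{-1\}$ and $\{0\}$ together with two paths,
\[
\Gamma:\ \{1\}\xrightarrow{\ \mathsf t\ }\{1,3\}\xrightarrow{\ \mathsf h\ }\{11,13\},\qquad
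\Gamma':\ \{-2\}\xrightarrow{\ \mathsf h\ }\{2,4\}\xrightarrow{\ \mathsf t\ }\{12\}.
\]
Writing levels as subscripts, their generators are
\begin{align*}
\cM_\Gamma:&\quad 3w_0,\quad\lambda w_1-w_0,\quad\lambda^2(w_2+w_1),\quad w_2^*+\lambda w_1,\quad w_3^*+w_2+w_1;\\
\cM_{\Gamma'}:&\quad 3w_0,\quad\lambda^2w_1,\quad w_2^*+w_1+w_0,\quad w_3^*+\lambda w_1 .
\end{align*}
Hence
\[
\euP_3^{41}\cong\euO_T\otimes\bigl(\cM_\Gamma\oplus\cM_{\Gamma'}\oplus\Z_3[C_3]^2\oplus\cR_2\oplus\cR_3^2\bigr).
\]
The lattice $\cM_\Gamma$ has two constituents $\cR_2$, so it is not nice.

\end{document}
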